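\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\clip}{clip}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CK}{\mathcal{C}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Optimal Price of Anarchy for Public Projects\\ with Preferences and Predictions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A group must choose one of $m$ public projects. Its members have values for the projects, and they also hold signals about the effect each project would have on outsiders. Monroe and Waggoner gave a mechanism for this problem with Price of Anarchy $1-O(T^{-2/5})$, where $T$ is the ratio of the optimal welfare to the largest individual value. Their bound is for two projects, pure equilibria and commonly known values, and it assumes that the forecasting stage pools the signals.

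We determine the best possible Price of Anarchy without these hypotheses. To each instance we attach a number $\rho$, which equals $1$ for separable information structures and for generic finite ones. For every $\epsilon>0$ we construct one mechanism that, on every instance, has a unique Bayes--Nash equilibrium, balances its budget in expectation, and has Price of Anarchy at least $(1-\epsilon)\rho$. The mechanism knows neither the prior nor the values, which may be private and correlated, and $m$ and $T$ are arbitrary. Among mechanisms that always have an equilibrium, none exceeds $\rho$ on any instance, and none achieves $\epsilon=0$.
\end{abstract}

\section{Introduction}

A public project affects both the people who choose it and people who have no say. To choose well, a group has to learn what its members want and what they know about the effect on everyone else. These two tasks interfere. A member can shade her forecast to promote a project she likes, and she can shade her vote to promote a project on which she has placed a good bet.

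Monroe and Waggoner~\cite{MW} formalized this problem and proposed SQUAP, which feeds the output of a prediction market or a wagering mechanism into a quadratic vote. Their main theorem gives a Price of Anarchy of $1-O(T^{-2/5})$ for two alternatives. Here the \emph{spread} $T$ is the optimal welfare divided by the largest individual value. The theorem concerns pure equilibria with commonly known values, and the mechanism needs enough knowledge of those values to cast equilibrium votes for synthetic players.

The theorem also takes the pooling of information as a hypothesis. For markets, the \emph{efficient markets assumption} says that in every equilibrium the last trader knows the expected external impacts given all signals. For wagering, beliefs are assumed immutable and their average correct. What can be guaranteed when the mechanism itself must get Bayesian agents to pool their signals, in every equilibrium, although they care about the decision?

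\paragraph{Model and main result.}
Agent $i$ has value $v^i_k$ for alternative $k$, and $V_k=\sum_i v^i_k$. The alternative also has an external impact $B_k$, which is observed only if $k$ is selected. The first best maximizes $V_k+B^*_k$, where $B^*_k$ is the expectation of $B_k$ given all signals.

Let $B^\circ_k$ be the expectation of $B_k$ given the agents' preferences and their hierarchies of beliefs (Definition~\ref{def:summary}). Let $\rho$ be the fraction of the expected first-best welfare obtained by maximizing $V_k+B^\circ_k$. Our mechanism is called \emph{Sealed and Open Answers with Preferences} (SOAP). It depends only on the number of agents $n$, the number of alternatives $m$, and an accuracy $\epsilon$.

\begin{theorem*}[Main result, informal]
For all $n,m\ge2$ and $\epsilon>0$, on every instance, SOAP has a unique Bayes--Nash equilibrium, is budget balanced in expectation, and satisfies
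\[ \text{Price of Anarchy}\ \ge\ (1-\epsilon)\,\rho . \]
Among mechanisms that always have an equilibrium, none exceeds $\rho$ on any instance, and none attains $\rho$ on all instances.
\end{theorem*}

We have $\rho=1$ for generic finite priors. We also have $\rho=1$ under Ostrovsky's separability condition~\cite{Ostrovsky}, which is the justification given in~\cite{MW} for the efficient markets assumption. On these instances the guarantee is $1-\epsilon$ at every spread. If the largest individual value is known, as it is in~\cite{MW}, the same theorem gives $1-\epsilon/T$. On the other hand, $\rho$ can tend to $1/m$ as $T\to\infty$, so a large spread alone does not make efficiency possible.

SOAP is meant to identify what is achievable, and it is far less practical than SQUAP. It asks countably many questions, and its stakes adapt to the instance and can be very large. For finite signal spaces and bounded impacts, Theorem~\ref{thm:fixed} gives a variant whose stakes are fixed in advance, with the same liquidity as the market in~\cite{MW}. It achieves $1-O(\sqrt{m/T})$ whenever $B^\circ=B^*$.

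\subsection{Outline of Techniques}

\paragraph{Voting.}
In Section~\ref{sec:vote} we keep the softmax lottery of the quadratic vote but use the payments of Huang and Kannan~\cite{HK}. Honest voting becomes strictly optimal, and a forecast enters as an additive offset. No synthetic players are needed.

\paragraph{Sealed and open forecasts.}
The main difficulty is that a signal may barely move its owner's beliefs and still be decisive in combination with other signals. Nearly truthful forecasts can then lose almost all of the information. Yet an agent whose forecast affects the decision will in general distort it a little.

In Section~\ref{sec:pred} we resolve this by asking every question twice. The \emph{sealed} answers never affect the decision, and they are exactly truthful. The \emph{open} answers determine the forecast. They are scored against the other agents' sealed answers, so they have an exact reference that no one wishes to move.

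\paragraph{Setting the stakes.}
An ergodic theorem recovers the prior, conditioned on what is common knowledge, from the sealed answers of any one agent. From this prior the mechanism finds a polynomial that converts answers into a good forecast. It also finds stakes high enough to make the equilibrium conditions a contraction. The contraction gives existence, uniqueness and accuracy for arbitrary signal spaces. Section~\ref{sec:limits} proves the matching impossibility results.

\subsection{Related Work}

\paragraph{Public projects.}
The model is due to Monroe and Waggoner~\cite{MW}. Their voting stage is the Quadratic Transfers Mechanism of Eguia et al.~\cite{Eguia}, which is asymptotically efficient for i.i.d.\ values under regularity conditions. Our voting stage is that of~\cite{HK} with an offset, and we claim no novelty for it.

\paragraph{Information and decisionmaking.}
Like~\cite{MW}, we use the importance weighting of Chen et al.~\cite{CKRS}. Ostrovsky~\cite{Ostrovsky} shows that markets for separable securities aggregate information when traders care only about trading profits. Higher-order beliefs have been used to aggregate information in large populations without knowledge of the prior~\cite{PSM,CMP}.

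\paragraph{Decisions from preferences and predictions.}
Cai et al.~\cite{Cai} and Bergemann et al.~\cite{Bergemann} elicit values and information together, using payments that depend on later observations. Boutilier~\cite{Boutilier} and Cowgill~\cite{Cowgill} study experts who have a stake in the decision. These works focus on incentives for truthful reporting. Our concern is the worst equilibrium when signals must be combined under an unknown prior.

\paragraph{Implementation theory.}
Our benchmark adapts the measurability condition of Abreu and Matsushima~\cite{AM} to outcomes that are only partly observed, and Theorem~\ref{thm:upper} follows their necessity argument. Their virtual implementation mechanisms are built for a given finite type space. Eliciting a hierarchy by scoring each report against earlier reports of the others appears in Dekel, Fudenberg and Morris~\cite{DFM}; see also~\cite{BMT}. Samet~\cite{Samet} showed on finite spaces that iterated expectations recover a common prior, and Brooks~\cite{Brooks} studies how a designer can extract the prior from the agents. What we add is a way to combine these ideas so that one mechanism has a unique, nearly optimal equilibrium for all priors and all signal spaces.

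\section{General Setting and Mechanism}\label{sec:model}

There are $n\ge2$ agents and $m\ge2$ alternatives. An \emph{instance} $\D$ consists of a joint distribution of signals $S_1,\dots,S_n$ and impacts $B\in\R^m_{\ge0}$, together with value vectors $v^i=v^i(S_i)\in\R^m_{\ge0}$. Signals lie in arbitrary standard Borel spaces, and values and impacts have finite means. The instance is common knowledge among the agents and unknown to the mechanism. The Bayesian model of~\cite{MW} is the case in which each $v^i$ is constant. We write
\[ V=\sum_i v^i,\qquad B^*=\E[B\mid S_1,\dots,S_n],\qquad \OPT=\E\max_k\,(V_k+B^*_k), \]
and assume $\OPT>0$. If the supremum $\bar v$ of the individual values is positive and finite, the spread is $T=\OPT/\bar v$.

A \emph{mechanism} takes a message from each agent and selects $k$ from a distribution $p$ that depends on the messages. Payments may depend on the messages, on $k$ and on $B_k$. All of these maps are measurable, and a multi-stage mechanism is identified with its normal form. Agent $i$'s utility is $v^i_k$ minus her payment.

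An \emph{equilibrium} is a mixed Bayes--Nash equilibrium. Each agent chooses a message from her signal and independent private coins. Almost surely, this message has finite expected utility given her signal, and no message has higher expected utility. We identify strategies and random variables that agree almost surely. The \emph{welfare} of an equilibrium is $\E\ip{p}{V+B}$, and $\PoA(\D)$ is the infimum of welfare over equilibria, divided by $\OPT$. Thus we average over signals, whereas~\cite{MW} state their ratio for realized signals; see Remark~\ref{rem:pointwise}.

Subtracting $\min_k v^i_k$ from agent $i$'s values changes no incentives and lowers every welfare quantity by the same amount. Our bounds on welfare loss remain valid when this amount is restored. In the definitions and proofs below we therefore normalize $\min_k v^i_k=0$.

\paragraph{The benchmark.}
We now single out the part of each signal that incentives can reach.

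\begin{definition}\label{def:summary}
A \emph{summary} is a profile of statistics $R_i=R_i(S_i)$ such that, for every $i$ and $k$, both $v^i$ and the conditional law of $(B_k,R_{-i})$ given $S_i$ are functions of $R_i$.
\end{definition}

The signals themselves form a summary. Lemma~\ref{lem:summary} shows that there is a coarsest summary $H$, meaning that $H_i$ is a function of $R_i$ for every summary $R$. Define
\[ B^\circ=\E[B\mid H],\qquad W^\circ=V+B^\circ,\qquad \OPT^\circ=\E\max_k W^\circ_k . \]
Let $\rho(\D)=\OPT^\circ/\OPT$, where both terms are computed with the original values. We call $\D$ \emph{aggregable} if $B^\circ=B^*$, in which case $\rho(\D)=1$.

With finitely many signals, a function of the signal profile is \emph{separable}~\cite{Ostrovsky} if the following holds for every distribution on the possible profiles: whenever all agents' conditional expectations of the function equal one constant, the function is almost surely that constant.

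\begin{proposition}\label{prop:aggregable}
Each of the following conditions implies that $\D$ is aggregable.
\begin{enumerate}
\item[(a)] Each $B^*_k$ is a sum $\sum_i g_{ik}(S_i)$ of square-integrable terms.
\item[(b)] The signal spaces are finite and each $B^*_k$ is separable.
\item[(c)] For each $i$, the vector $\E[B\mid S_i]$ determines $S_i$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:sealed}. Condition (c) holds for almost every prior on given finite sets of signals and of at least two impact vectors, since its failure imposes a nontrivial polynomial equation.

\paragraph{Our mechanism: framework.}
Our lotteries always have full support. Apart from a voting payment, agents face \emph{charges} of the form $\sum_k g_k$, where $g_k$ depends on the messages and on $B_k$. A term that involves no impact is split equally among the $g_k$. Following~\cite{CKRS}, we collect a charge by taking $g_k/p_k$ when $k$ is selected. Averaged over the lottery, the agent pays exactly $\sum_k g_k$, whatever $p$ is. We work with these averages throughout.

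\section{Voting with External Welfare}\label{sec:vote}

For a temperature $\eta>0$ and $x\in\R^m$, let
\[ \Psi(x)=\eta\ln\sum_k e^{x_k/\eta},\qquad p_k(x)=\frac{\partial\Psi}{\partial x_k}(x)=\frac{e^{x_k/\eta}}{\sum_l e^{x_l/\eta}} . \]
Each agent submits a \emph{vote} $\hat v^i\in\R^m_{\ge0}$ with $\min_k\hat v^i_k=0$. Given a forecast $\hat B\in\R^m$, we set $x=\hat B+\sum_j\hat v^j$ and draw the alternative from $p(x)$. Agent $i$ pays
\[ \pi^i=\Psi(x-\hat v^i)-\Psi(x)+\ip{p(x)}{\hat v^i} . \]
Since $\Psi$ is convex and increasing, $0\le\pi^i\le\max_k\hat v^i_k$. We call $\ip{p(x)}{v^i}-\pi^i$ her \emph{voting utility}.

\begin{lemma}[cf.\ \cite{HK}]\label{lem:vote}
The vote has the following properties.
\begin{enumerate}
\item[(a)] For fixed $z=\hat B+\sum_{j\ne i}\hat v^j$, agent $i$'s voting utility is uniquely maximized by $\hat v^i=v^i$. The maximum is $\Psi(z+v^i)-\Psi(z)\in[0,\max_k v^i_k]$.
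\item[(b)] For all $x,w\in\R^m$, we have $0\le\Psi(x)-\max_k x_k\le\eta\ln m$ and
\[ \ip{p(x)}{w}\ge\max_k w_k-\eta\ln m-\sqrt2\,\|x-w\|_2 . \]
\item[(c)] For all $x,x'$ and $k$, we have $p_k(x')\ge e^{-2\|x-x'\|_\infty/\eta}\,p_k(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\eta\ln p_k(x)=x_k-\Psi(x)$. Hence the voting utility equals
\[ \Psi(z+v^i)-\Psi(z)-\eta\,\mathrm{KL}\bigl(p(z+\hat v^i)\,\|\,p(z+v^i)\bigr). \]
The divergence vanishes exactly when $\hat v^i-v^i$ is a constant vector. By the normalization, this means $\hat v^i=v^i$. The range in (a) holds because $\nabla\Psi$ is a probability vector.

The first claim in (b) is immediate. For the second, $\Psi(x)-\ip{p(x)}{x}$ is $\eta$ times the entropy of $p(x)$, so $\ip{p(x)}{x}\ge\max_kx_k-\eta\ln m$. With $d=x-w$, replacing $x$ by $w$ in the inner product and in the maximum costs at most $\max_kd_k-\min_kd_k\le\sqrt2\|d\|_2$. For (c), bound the numerator and denominator of $p_k$ separately.
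\end{proof}

\section{Incorporating Predictions}\label{sec:pred}

\subsection{Sealed Answers}

Let $\phi(t)=t/(1+t)$. We fix a list of \emph{questions} $q=1,2,\dots$, the same for all instances. Each question has an owner, who gives a \emph{sealed answer} $a_q\in[0,1]$. Let $Q_i$ be the set of questions owned by $i$, and let $a^i=(a_q)_{q\in Q_i}$. A question $q\in Q_i$ names an alternative $k$ and a \emph{target} $\psi_q\in[0,1]$. The target is a monomial, with coefficient one and possibly of degree zero, in the quantities
\[ \phi(B_k),\qquad \phi(\hat v^j_l)\quad(j\ne i,\ l\le m),\qquad a_{q'}\quad(q'<q,\ q'\notin Q_i). \]
We choose the list to be \emph{complete}: for all $i$ and $k$, every monomial in $\phi(B_k)$ and the other agents' transformed votes and sealed answers is the target of a question in $Q_i$. Such a list can be built in rounds. Round $t$ appends the finitely many new questions of degree at most $t$ that mention only answers from earlier rounds.

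Agent $i$'s \emph{sealed charge} is
\begin{equation}\label{eq:sealed}
\sum_{q\in Q_i}2^{-q}(a_q-\psi_q)^2 .
\end{equation}
The \emph{true answers} are defined recursively. For $q\in Q_i$, let $h_q=\E[\psi_q\mid S_i]$, where $\psi_q$ is evaluated at the true values and the earlier true answers. Write $h=(h_q)_{q\ge1}$ and $h^i=(h_q)_{q\in Q_i}$.

\begin{lemma}\label{lem:summary}
The statistics $H_i=(v^i,h^i)$ form the coarsest summary. Moreover, for every $i$,
\[ B^\circ=\E[B\mid S_i,H]=\E[B\mid h]. \]
\end{lemma}

The proof is in Appendix~\ref{app:sealed}. The next definition lists the conditions under which the true answers can be obtained exactly.

\begin{definition}
A \emph{sealed mechanism} consists of the vote of Section~\ref{sec:vote}, the sealed answers with charges~\eqref{eq:sealed}, and further \emph{open} messages and charges, subject to two rules. First, $\hat B$ and $\eta$ depend only on the open messages. Second, the further charges to an agent depend on neither her vote nor her sealed answers.
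\end{definition}

\begin{lemma}\label{lem:sealed}
In every equilibrium of a sealed mechanism, $\hat v^i=v^i$ and $a^i=h^i$ for all $i$. Conversely, suppose the other agents vote and give sealed answers truthfully. Then doing the same is optimal for agent $i$, whatever open message she sends.
\end{lemma}

\begin{proof}
An agent's vote affects her expected utility only through her voting utility, and it affects neither $\hat B$ nor $\eta$. By Lemma~\ref{lem:vote}(a), the true vote is strictly best for all choices of the other messages.

Her answer $a_q$ affects her utility only through the term $2^{-q}(a_q-\psi_q)^2$, and $\psi_q$ does not involve her message. The unique best answer is therefore the conditional mean of $\psi_q$ given $S_i$. If the others' votes and earlier answers are truthful, this mean is $h_q$. This proves the converse, and induction on $q$ proves the first claim.
\end{proof}

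\paragraph{Recovering the prior.}
Let $\CK$ be the $\sigma$-algebra of \emph{common knowledge} events, those that agree almost surely with an event of $\sigma(S_i)$ for every $i$. A \emph{model} is a tuple $\mu=(\mu_1,\dots,\mu_m)$, where $\mu_k$ is a probability law for $(B_k,H)$ on $\R_{\ge0}\times\R_{\ge0}^{nm}\times[0,1]^{\mathbb N}$. The \emph{true model} $\mu^*$ consists of the conditional laws of $(B_k,H)$ given $\CK$. It may be random, but every agent knows it.

\begin{lemma}\label{lem:prior}
There are Borel maps $\Gamma_i$ from $[0,1]^{Q_i}$ to models, independent of the instance, such that $\Gamma_i(h^i)=\mu^*$ almost surely on every instance.
\end{lemma}

This lemma is also proved in Appendix~\ref{app:sealed}.

\subsection{Open Answers and the Mechanism}

The sealed answers contain all the information we need, but the decision may not use them. It will instead use a second set of answers $y_q\in[0,1]$.

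\paragraph{Designs.}
A \emph{design} is a pair $\theta=(N,G)$. Here $N$ is a positive integer and $G=(G_1,\dots,G_m)$ consists of polynomials with rational coefficients in the first $N$ answers. Under this design, $\Psi$ and $p$ use the temperature $\eta=1/N$. Let $L$ be the least positive integer that bounds, in absolute value on $[0,1]^N$, every $G_k$ and all its first and second partial derivatives. The design's stakes and fine are
\[ K=4N^3L^2,\qquad c_q(\theta)=\begin{cases}K&q\le N,\\ 2^{-q}&q>N,\end{cases}\qquad F(\theta)=2L+\ln m+1 . \]
The \emph{worth} of $\theta$ in a model $\mu$ is
\[ w(\mu,\theta)=e^{-1/N}\sum_k\int p_k\bigl(V+G(h)\bigr)\,(V_k+B_k)\,d\mu_k . \]
Let $w^*(\mu)=\sup_\theta w(\mu,\theta)$. Fix an enumeration of the countably many designs, and let $\theta(\mu)$ be the first one satisfying
\begin{equation}\label{eq:design}
w(\mu,\theta)\ge w^*(\mu)-\epsilon\min\{1,w^*(\mu)\} .
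\end{equation}
Such a design exists if $w^*(\mu)<\infty$. Otherwise let $\theta(\mu)$ be the first design. The map $\mu\mapsto\theta(\mu)$ is Borel.

\paragraph{Mechanism.}
SOAP with accuracy $\epsilon$ runs as follows. Agents are indexed cyclically.
\begin{enumerate}
\item Each agent $i$ simultaneously submits a vote $\hat v^i$, sealed answers $a^i$, and open answers $y^i\in[0,1]^{Q_i}$. Agent $1$'s open message also names a design $\hat\theta=(\hat N,\hat G)$.
\item The vote is run with $\hat B=\hat G(y)$ and $\eta=1/\hat N$.
\item Let $\mu^i=\Gamma_{i+1}(a^{i+1})$ and $\theta^i=\theta(\mu^i)$. In addition to~\eqref{eq:sealed}, agent $i$ is charged
\[ \sum_{q\in Q_i}c_q(\theta^i)\,(y_q-\psi_q)^2-r_i(\mu^i). \]
The targets $\psi_q$ are the same as in~\eqref{eq:sealed}. The rebate $r_i$ is a real-valued Borel function defined in Appendix~\ref{app:budget}.
\item If $\hat\theta\ne\theta^1$, agent $1$ is also charged $F(\hat\theta)+F(\theta^1)$.
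\end{enumerate}
An agent's stakes and rebate come from another agent's sealed answers, so SOAP is a sealed mechanism. The design must be named openly for the same purpose. If the decision used $\theta^1$ directly, agent $2$'s sealed answers would influence it.

\subsection{SOAP Price of Anarchy}

\begin{theorem}\label{thm:main}
Let $n,m\ge2$ and $\epsilon>0$. On every instance $\D$, SOAP has exactly one equilibrium. This equilibrium is pure, and its welfare is at least
\[ \OPT^\circ-\epsilon\min\{1,\OPT^\circ\} . \]
In particular, $\PoA(\D)\ge(1-\epsilon)\rho(\D)$. If money is measured in units of $\bar v$, then also $\PoA(\D)\ge\rho(\D)-\epsilon/T$. Each agent's expected net payment, conditional on $\CK$, is zero.
\end{theorem}

We first solve the game. Write $\theta^*=\theta(\mu^*)$.

\begin{lemma}\label{lem:eq}
SOAP has exactly one equilibrium, and it is pure. In it, votes and sealed answers are truthful, agent $1$ names $\theta^*=(N,G)$, and
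\[ \|G(y)-G(h)\|_\infty\le\frac1{4N^2}. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sealed}, it suffices to fix truthful votes and sealed answers and solve the game in open messages. By Lemma~\ref{lem:prior}, we then have $\mu^i=\mu^*$ and $\theta^i=\theta^*$ for all $i$. Every agent knows these quantities, and no open message changes them.

\emph{The design.} Suppose agent $1$ names a design $\theta$. By Lemma~\ref{lem:vote}(a,b), for any open answers her voting utility is within $F(\theta)-1$ of
\[ \max_kV_k-\max_k\,(V_k-v^1_k). \]
Naming $\hat\theta\ne\theta^*$ therefore gains less than the fine $F(\hat\theta)+F(\theta^*)$. Her other charges do not depend on $\hat\theta$. So naming $\theta^*$ is strictly best, whatever open answers she gives.

\emph{The open answers.} The countably many events $\{\theta^*=\theta\}$ belong to $\CK$, so we may treat each separately. Fix one, with $\theta=(N,G)$. Let $\E_i$ denote expectation given agent $i$'s signal and coins. For $q\in Q_i$,
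\[ \E_i(y_q-\psi_q)^2=(y_q-h_q)^2+\E_i(h_q-\psi_q)^2 . \]
For $q>N$, the answer $y_q$ does not affect the decision, so its unique best value is $h_q$. Agent $i$ chooses her remaining answers to maximize
\begin{equation}\label{eq:objective}
\E_iU_i(y)-K\sum_{q\in Q_i,\ q\le N}(y_q-h_q)^2,
\end{equation}
where $U_i(y)=\Psi(V+G(y))-\Psi(V-v^i+G(y))$.

Put $p=p(V+G(y))$ and $p'=p(V-v^i+G(y))$. Differentiating gives
\begin{align*}
\partial_qU_i&=\ip{p-p'}{\partial_qG},\\
\partial_{q'}\partial_qU_i&=\ip{p-p'}{\partial_{q'}\partial_qG}+N\Cov_p(\partial_qG,\partial_{q'}G)-N\Cov_{p'}(\partial_qG,\partial_{q'}G).
\end{align*}
Each covariance is taken over the alternative and has absolute value at most $L^2$. Hence, however large the values are,
\begin{equation}\label{eq:derivs}
|\partial_qU_i|\le2L,\qquad |\partial_{q'}\partial_qU_i|\le2L+2NL^2\le4NL^2 .
\end{equation}
These bounds justify differentiating under $\E_i$. They also show that the Hessian of $U_i$ has operator norm at most $4N^2L^2<2K$, so~\eqref{eq:objective} is strictly concave in agent $i$'s answers. Her first-order conditions are thus necessary and sufficient. With $\clip$ denoting projection onto $[0,1]$, they read
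\begin{equation}\label{eq:fixed}
y_q=\clip\Bigl(h_q+\frac1{2K}\E_i\,\partial_qU_i(y)\Bigr)\qquad(q\in Q_i,\ q\le N).
\end{equation}

Consider all profiles $(y_q)_{q\le N}$ in which each $y_q\in[0,1]$ is a function of its owner's signal and coins. They form a complete metric space under $\max_q\operatorname{ess\,sup}|y_q-y'_q|$. By~\eqref{eq:derivs}, the right side of~\eqref{eq:fixed} defines a map on this space with Lipschitz constant at most $4N^2L^2/(2K)\le1/2$. It therefore has exactly one fixed point. Iterating from $y=h$ never introduces the coins, so the fixed point is pure. Its expected utilities given each signal are finite, so it is an equilibrium.

Finally,~\eqref{eq:derivs} and~\eqref{eq:fixed} give $|y_q-h_q|\le L/K$. Thus $\|G(y)-G(h)\|_\infty\le NL^2/K=1/(4N^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $O=\E[\max_kW^\circ_k\mid\CK]$. We claim that $w^*(\mu^*)=O$.

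Up to null sets, $\CK\subseteq\sigma(S_1)$, and Lemma~\ref{lem:summary} gives $\E[B\mid S_1,H]=B^\circ$. So for each fixed design $\theta=(N,G)$,
\[ w(\mu^*,\theta)=e^{-1/N}\,\E\bigl[\ip{p(V+G(h))}{W^\circ}\bigm|\CK\bigr]\le O . \]
By Lemma~\ref{lem:vote}(b),
\[ \E\bigl[O-w(\mu^*,\theta)\bigr]\le(1-e^{-1/N})\,\OPT^\circ+\frac{\ln m}N+\sqrt2\,\E\|G(h)-B^\circ\|_2 . \]
By Lemma~\ref{lem:summary}, $B^\circ$ is an integrable function of $h$. Rational polynomials in finitely many coordinates are uniformly dense in the continuous functions on $[0,1]^{\mathbb N}$, and hence dense in $L^1$ of the law of $h$. Choosing first $G$ and then a large $N$ makes the right side arbitrarily small. So the nonnegative variable $O-w^*(\mu^*)$ has mean zero, which proves the claim.

Now let $(N,G)=\theta^*$ and let $y$ be the equilibrium answers. Lemmas~\ref{lem:eq} and~\ref{lem:vote}(c) give
\begin{equation}\label{eq:ratio}
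p_k(V+G(y))\ge e^{-1/N}p_k(V+G(h))\qquad\text{for all }k .
\end{equation}
Since $V_k+B_k\ge0$, the welfare conditional on $\CK$ is at least $w(\mu^*,\theta^*)$. By~\eqref{eq:design}, this is at least $O-\epsilon\min\{1,O\}$. Taking expectations proves the welfare bound, because $\E O=\OPT^\circ$ and $\E\min\{1,O\}\le\min\{1,\OPT^\circ\}$.

The two ratios follow on dividing by $\OPT$, which equals $T$ when $\bar v=1$. The claim about payments is proved in Appendix~\ref{app:budget}.
\end{proof}

\begin{remark}\label{rem:pointwise}
For finite signal spaces the guarantee can be made to hold at every realization. Let $\lambda(\mu)$ be the smallest atom of the law of $H$ under $\mu_1$ if that law has finite support, and $1$ otherwise. Replace $\epsilon$ by $\epsilon\lambda(\mu)$ in~\eqref{eq:design}; Theorem~\ref{thm:main} is unaffected. Given $\CK$, the quantity $\max_kW^\circ_k-e^{-1/N}\ip{p(V+G(h))}{W^\circ}$ is a nonnegative function of $H$ with mean at most $\epsilon\lambda(\mu^*)$. It is therefore at most $\epsilon$. By~\eqref{eq:ratio}, on an aggregable instance the welfare given any signal profile of positive probability is within $\epsilon$ of $\max_k(V_k+B^*_k)$.
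\end{remark}

\subsection{Fixed Liquidity}

We next show that information can be pooled without recovering the prior or adapting the stakes. In this subsection the signal spaces are finite, of unknown size, and the impacts have a known upper bound $\bar B$. The guarantee depends on none of these quantities.

The \emph{substitution mechanism} has a fixed temperature $\eta$ and liquidity $\beta>0$. Votes and sealed answers are as before, and each agent $j\ge2$ submits open answers $y^j$. Agent $1$'s open message is a \emph{table} $f$. It consists of a nonempty finite list of distinct vectors in $[0,1]^{Q_j}$ for each $j\ge2$, and an entry in $[0,\bar B]^m$ for each combination of listed vectors. When $f$ is evaluated, an unlisted vector is read as the first one on its list. Define
\[ Z_j=f(y^2,\dots,y^j,\,a^{j+1},\dots,a^n)\qquad(1\le j\le n). \]
The vote uses $\hat B=Z_n$, and agent $j$ is charged $\|Z_j-B\|_2^2/\beta$ in addition to~\eqref{eq:sealed}. So the sealed answers are replaced by open ones one agent at a time, and each agent is scored just after her own replacement.

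\begin{theorem}\label{thm:fixed}
On every instance with finite signal spaces and impacts at most $\bar B$, the substitution mechanism has an equilibrium. If the instance is aggregable, every equilibrium has welfare at least $\OPT-\sqrt{2m\beta\,\OPT}-\eta\ln m$. With $\beta=\eta=\epsilon\bar v$, this gives
\[ \PoA(\D)\ge1-\sqrt{\frac{2m\epsilon}T}-\frac{\epsilon\ln m}T . \]
\end{theorem}

\begin{proof}
Existence is shown in Appendix~\ref{app:existence}. The forecast $Z_n$ involves only open messages, and $Z_j$ does not involve $a^j$. So the mechanism is sealed, and in equilibrium all votes and sealed answers are truthful.

Let $Z_0=B^\circ$ and $\ell_j=\E\|Z_j-B\|_2^2$. Agent $j\ge2$ can obtain squared error $\ell_{j-1}$ by deviating to $y^j=h^j$. Agent $1$ can obtain squared error $\ell_0$ by tabulating $B^\circ=\E[B\mid h]$ as a function of $h^2,\dots,h^n$, with her own $h^1$ fixed. By Lemma~\ref{lem:vote}(a), such a deviation lowers agent $j$'s voting utility by at most $\max_kv^j_k$. Equilibrium therefore requires
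\[ \ell_j\le\ell_{j-1}+\beta\,\E\max_kv^j_k . \]
Summing over $j$ gives $\ell_n-\ell_0\le\beta\sum_k\E V_k\le m\beta\,\OPT$.

The forecast $\hat B$ is a function of the signals and independent coins. So if $B^\circ=B^*$, then $\ell_n-\ell_0=\E\|\hat B-B^*\|_2^2$. Now apply Lemma~\ref{lem:vote}(b) with $x=V+\hat B$ and $w=V+B^*$, followed by the Cauchy--Schwarz inequality.
\end{proof}

\section{Limits on the Price of Anarchy}\label{sec:limits}

We show that neither $\rho$ nor $\epsilon$ can be removed from Theorem~\ref{thm:main}. Both results allow unbounded payments and impose no budget constraint.

\subsection{The Benchmark Is Optimal}

Let $\D^\circ$ be the instance obtained from $\D$ by showing each agent $i$ only $H_i$.

\begin{theorem}\label{thm:upper}
Every mechanism that has an equilibrium on $\D^\circ$ satisfies $\PoA(\D)\le\rho(\D)$, even if it is designed for $\D$.
\end{theorem}

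\begin{proof}
Take an equilibrium on $\D^\circ$, and let the agents follow it in $\D$ by computing $H_i$ from $S_i$. The expected utility of any message for agent $i$ is a sum of $m$ terms, one for each alternative. The $k$th term is determined by $v^i_k$ and the conditional law of $(B_k,H_{-i})$. Because $H$ is a summary, this law is the same given $S_i$ as given $H_i$. So the profile is an equilibrium on $\D$. Its lottery depends only on $H$ and independent coins, so its welfare is $\E\ip p{W^\circ}\le\OPT^\circ$.
\end{proof}

We always have $\OPT^\circ\ge\max_k\E[V_k+B_k]\ge\OPT/m$, and the factor $1/m$ is asymptotically tight. Let $S_1,S_2$ be independent and uniform modulo $m$, with no other signals. Let $B_k=T-1$ if $S_1+S_2\equiv k$, and $B_k=0$ otherwise. Agent $1$ values every alternative at $1$, and all other values are zero. The spread is $T$. Each signal alone is independent of $B$, so constant statistics form a summary, and
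\[ \rho=\frac{1+(T-1)/m}{T}\ \longrightarrow\ \frac1m\qquad(T\to\infty). \]

The proof also relates aggregability to the efficient markets assumption. If some agent $i$ learns $B^*$ before the decision in the equilibrium constructed above, then $B^*=\E[B\mid S_i,H]=B^\circ$. So that assumption, read for Bayes--Nash equilibria, implies aggregability whenever the market game has an equilibrium on $\D^\circ$.

\subsection{Exact Optimality Is Impossible}

\begin{theorem}\label{thm:exact}
For all $n,m\ge2$ there are two aggregable instances $\D$ and $\D'$, with finite signal spaces and all values zero, for which the following holds. Any mechanism that has an equilibrium of welfare $\OPT$ on $\D$ satisfies $\PoA(\D')\le16/17$.
\end{theorem}

\begin{proof}
Let $A,X,Y,Z$ be independent fair bits. In both instances $B_1=4Z$, $B_2=X$, and $B_k=0$ for $k\ge3$. In $\D$, the only signal is $S_1=(A,AX)$, so agent $1$ learns $X$ exactly when $A=1$. In $\D'$, the only signals are
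\[ S_1=(A,X),\qquad S_2=\begin{cases}X\oplus Z&\text{if }A=0,\\ Y&\text{if }A=1.\end{cases} \]

The instance $\D$ is aggregable by Proposition~\ref{prop:aggregable}(a). Now let $R$ be any summary of $\D'$. Agent $1$'s belief about $B_2$ reveals $X$, so $R_1$ determines $X$. Then $X\oplus Z$ is a function of $(B_1,R_1)$, and $\Pr[X\oplus Z=1\mid S_2]=1/4+S_2/2$, so $R_2$ determines $S_2$. Finally, $\Pr[S_2\oplus Z=X\mid S_1]=1-A/2$, so $R_1$ determines $A$. Thus every summary determines the signals, and $\D'$ is aggregable.

In $\D$ we have $B^*_1=2$ and $B^*_k\le1$ for $k\ge2$. An equilibrium $\sigma$ of optimal welfare must therefore select alternative $1$ almost surely. Let the agents follow $\sigma$ in $\D'$, with agent $1$ using only $(A,AX)$ and agent $2$ ignoring her signal. We show that this is an equilibrium.

The joint law of the messages and $B$ is unchanged, so agents $3,\dots,n$ still best respond. For each $k$, the signal $S_2$ is independent of $(A,AX,B_k)$, so agent $2$ does too.

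For agent $1$, let $J_x(\alpha)$ be the expected utility of a message $\alpha$ given $X=x$. In $\D$ she maximizes $J_x$ at signal $(1,x)$, and $\bar J=(J_0+J_1)/2$ at signal $(0,0)$. Almost every message she sends under $\sigma$ leads to alternative $1$ with probability one. Such a message never causes $X$ to be observed, so it has $J_0=J_1$. Hence, for almost all messages $\alpha$ used at $(0,0)$ and $\alpha_x$ used at $(1,x)$,
\[ J_x(\alpha)=\bar J(\alpha)\ge\bar J(\alpha_x)=J_x(\alpha_x)=\max J_x . \]
So her messages remain optimal when she learns $X$.

This equilibrium has welfare $2$. In $\D'$, the signals reveal both $Z$ and $X$ when $A=0$, and they say nothing about $Z$ when $A=1$. Therefore
\[ \OPT=\tfrac12\cdot2+\tfrac12\,\E\max\{4Z,X\}=\tfrac{17}8 . \qedhere \]
\end{proof}

\section{Discussion}

\paragraph{Summary.}
Among mechanisms that always have an equilibrium, the supremum of the Price of Anarchy on an instance $\D$ is exactly $\rho(\D)$. SOAP approaches this value uniformly over all instances, and no single mechanism attains it on all of them. The number of alternatives, a small spread, private values and an uninformed designer cause no further loss. The only fixed loss comes from information that leaves no trace in any agent's preferences or hierarchy of beliefs.

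\paragraph{Future work.}
Both of our mechanisms ask infinitely many questions and rely on exact best responses, and importance weighting can make their realized payments very large. It would be useful to find natural classes of priors for which a few questions and moderate payments suffice. SOAP balances its budget in expectation only, and we do not know whether the same welfare is compatible with balance at every outcome. Finally, our agents know their own values. The case of values that depend on other agents' signals, raised in~\cite{MW}, is not addressed here.

\begin{thebibliography}{99}

\bibitem{AM} D. Abreu and H. Matsushima. Virtual implementation in iteratively undominated strategies: incomplete information. Mimeo, Princeton University, 1992.

\bibitem{Bergemann} D. Bergemann, M. Bojko, P. D\"utting, R. Paes Leme, H. Xu and S. Zuo. Data-driven mechanism design: jointly eliciting preferences and information. arXiv:2412.16132, 2024.

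\bibitem{BMT} D. Bergemann, S. Morris and S. Takahashi. Interdependent preferences and strategic distinguishability. \emph{Journal of Economic Theory} 168, 2017.

\bibitem{Boutilier} C. Boutilier. Eliciting forecasts from self-interested experts: scoring rules for decision makers. In \emph{AAMAS}, 2012.

\bibitem{Brooks} B. Brooks. Extracting common knowledge: strengthening a folk argument. Working paper, 2014.

\bibitem{Cai} Y. Cai, M. Mahdian, A. Mehta and B. Waggoner. Designing markets for daily deals. In \emph{WINE}, 2013.

\bibitem{CKRS} Y. Chen, I. Kash, M. Ruberry and V. Shnayder. Decision markets with good incentives. In \emph{WINE}, 2011.

\bibitem{CMP} Y.-C. Chen, M. Mueller-Frank and M. Pai. The wisdom of the crowd and higher-order beliefs. arXiv:2102.02666, 2021.

\bibitem{Cowgill} B. Cowgill. Contracting for decision-relevant beliefs. arXiv:2609.23285, 2026.

\bibitem{DFM} E. Dekel, D. Fudenberg and S. Morris. Topologies on types. \emph{Theoretical Economics} 1, 2006.

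\bibitem{DS} N. Dunford and J. T. Schwartz. \emph{Linear Operators, Part I}. Interscience, 1958.

\bibitem{Eguia} J. Eguia, N. Immorlica, S. Lalley, K. Ligett, G. Weyl and D. Xefteris. Efficiency in collective decision-making via quadratic transfers. arXiv:2301.06206, 2023.

\bibitem{Glicksberg} I. Glicksberg. A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. \emph{Proceedings of the AMS} 3, 1952.

\bibitem{HK} Z. Huang and S. Kannan. The exponential mechanism for social welfare: private, truthful, and nearly optimal. In \emph{FOCS}, 2012.

\bibitem{Kallenberg} O. Kallenberg. \emph{Random Measures, Theory and Applications}. Springer, 2017.

\bibitem{Kechris} A. Kechris. \emph{Classical Descriptive Set Theory}. Springer, 1995.

\bibitem{MW} M. Monroe and B. Waggoner. Public projects with preferences and predictions. arXiv:2403.01042, 2024.

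\bibitem{Ostrovsky} M. Ostrovsky. Information aggregation in dynamic markets with strategic traders. \emph{Econometrica} 80, 2012.

\bibitem{PSM} D. Prelec, H. S. Seung and J. McCoy. A solution to the single-question crowd wisdom problem. \emph{Nature} 541, 2017.

\bibitem{Samet} D. Samet. Iterated expectations and common priors. \emph{Games and Economic Behavior} 24, 1998.

\end{thebibliography}

\appendix

\section{Sealed Answers}\label{app:sealed}

A probability law on a countable product of copies of $[0,1]$ is determined by its mixed moments, by the Stone--Weierstrass theorem. Since $\phi$ is injective, the same holds for laws of impacts, values and answers once $\phi$ is applied to the impacts and values. All moments below are meant in this sense.

\begin{proof}[Proof of Lemma~\ref{lem:summary}]
Because the list of questions is complete, every conditional moment of $(B_k,H_{-i})$ given $S_i$ is a coordinate of $h^i$. So the conditional law of $(B_k,H_{-i})$ given $S_i$ is a function of $h^i$. In particular, $H$ is a summary.

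Let $R$ be another summary. Suppose each $h_{q'}$ with $q'<q$ is a function of its owner's statistic in $R$. If $q\in Q_i$ names alternative $k$, then $\psi_q$ is a function of $(B_k,R_{-i})$, so $h_q=\E[\psi_q\mid S_i]$ is a function of $R_i$. By induction, $H_i$ is a function of $R_i$.

The first paragraph shows that $S_i$ and $(B_k,H_{-i})$ are conditionally independent given $h^i$. Hence, for any function $Z$ of $H_{-i}$,
\[ \E[B_k\mid S_i,Z]=\E[B_k\mid h^i,Z]=\E[B_k\mid H_i,Z]. \]
Taking $Z=H_{-i}$ gives $\E[B\mid S_i,H]=B^\circ$. Taking $Z=(h^1,\dots,h^{i-1},H_{i+1},\dots,H_n)$ for $i=1,\dots,n$ in turn replaces each $H_i$ by $h^i$, and gives $B^\circ=\E[B\mid h]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:aggregable}]
By Lemma~\ref{lem:summary} and the tower property, $\E[B^*_k\mid S_i,H]=B^\circ_k$ for every $i$.

(a) The difference $B^*_k-B^\circ_k$ is orthogonal in $L^2$ to each $g_{ik}(S_i)$ and to $B^\circ_k$. It is therefore orthogonal to itself.

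(b) Condition on any value of $H$ with positive probability. Under the resulting distribution, every agent's conditional expectation of $B^*_k$ is the constant $B^\circ_k$. Separability gives $B^*_k=B^\circ_k$.

(c) The statistic $H_i$ determines $\E[B\mid S_i]$, and hence $S_i$.
\end{proof}

The proof of Lemma~\ref{lem:prior} uses two standard results. By the Dunford--Schwartz theorem, if a linear operator $P$ is a contraction of both $L^1$ and $L^\infty$, then the averages $\frac1t\sum_{s=1}^tP^sM$ converge almost surely for every $M\in L^1$~\cite[Section~VIII.6]{DS}. By the Lusin--Souslin theorem, an injective Borel map between standard Borel spaces has a Borel image and a Borel inverse~\cite[Section~15.A]{Kechris}.

\begin{proof}[Proof of Lemma~\ref{lem:prior}]
Write $P_i=\E[\,\cdot\mid S_i]$ and $P=P_n\cdots P_1$. Fix $k$ and a monomial $M$ in $\phi(B_k)$, the transformed values and the true answers.

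Factor $M=M'M''$, where $M'$ collects agent $1$'s values and answers. Then $M''$ is the target of some $q\in Q_1$, so $P_1M=M'h_q$. This is a monomial in agent $1$'s quantities, so it is the target of a question for agent $2$. Her true answer is in turn the target of a question for the next agent, and so on cyclically. Consequently, for every $s\ge1$, the variable $P_i\cdots P_1P^sM$ is a coordinate of $h^i$. Its index depends on $(k,M,i,s)$ but not on the instance.

The averages $Y_t=\frac1t\sum_{s=1}^tP^sM$ lie in $[0,1]$ and converge almost surely, hence also in $L^2$, to some $Y$. Since $|PY_t-Y_t|\le1/t$, we have $PY=Y$. An orthogonal projection strictly shortens every vector that it moves. So $\|P_n\cdots P_1Y\|_2=\|Y\|_2$ forces $P_1Y=Y$, then $P_2Y=Y$, and so on. Thus $Y$ is $\CK$-measurable. Each $P_i$ preserves expectations given $\CK$, so $Y=\E[M\mid\CK]$. By conditional dominated convergence,
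\[ \frac1t\sum_{s=1}^tP_i\cdots P_1P^sM=P_i\cdots P_1Y_t\ \longrightarrow\ \E[M\mid\CK]\qquad\text{almost surely.} \]

Now take any $a^i\in[0,1]^{Q_i}$. For each of the countably many pairs $(k,M)$, form the upper limit of the corresponding averages of its coordinates. Let $\Gamma_i(a^i)$ be the model with these moments if there is one, and a fixed model otherwise. The map from models to moments is Borel and injective, so $\Gamma_i$ is well defined and Borel. At $a^i=h^i$, the limits are almost surely the moments of $\mu^*$.
\end{proof}

\section{Budget Balance}\label{app:budget}

We define the rebates and prove the last claim of Theorem~\ref{thm:main}. Lemma~\ref{lem:eq} holds for any choice of rebates, and the equilibrium does not depend on that choice.

Conditional laws on standard Borel spaces can be chosen measurably in the underlying law~\cite[Chapter~1]{Kallenberg}. Precisely, there is a Borel kernel $\kappa_i$ such that, for every law $\nu$ of $H$, the measure $\kappa_i(\nu,H_i)$ is a version of the conditional law of $H_{-i}$ given $H_i$ under $\nu$.

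Given a model $\mu$, let $\nu$ be the law of $H$ under $\mu_1$, and use the design $\theta(\mu)$. Starting from $y=h$, iterate~\eqref{eq:fixed} with $\E_i$ replaced by integration against $\kappa_i(\nu,H_i)$. Keep $y_q=h_q$ for $q>N$. The iterates are Borel in $(\mu,H)$. By the same contraction estimate, they converge to a Borel function $y(\mu,H)$.

Evaluate agent $i$'s voting payment and her sealed and open quadratic charges at truthful votes, $a=h$, $y=y(\mu,H)$ and the design $\theta(\mu)$. Integrate each question's terms against $\mu_k$, where $k$ is the alternative the question names, and integrate the voting payment against $\mu_1$. Let $r_i(\mu)$ be the total if it is finite, and $0$ otherwise. This is a Borel function of $\mu$.

Let $\nu^*$ be the law of $H$ under $\mu^*_1$. The conditional law of $H$ given $\nu^*$ is $\nu^*$ itself. So $\kappa_i(\nu^*,H_i)$ is the conditional law of $H_{-i}$ given $(\nu^*,H_i)$. By Lemma~\ref{lem:prior}, $\nu^*$ is a function of $H_i$. Since $H$ is a summary, $\kappa_i(\nu^*,H_i)$ is then also the conditional law of $H_{-i}$ given $S_i$.

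The iteration at $\mu^*$ therefore agrees with the one in Lemma~\ref{lem:eq}, and $y(\mu^*,H)$ is the equilibrium profile. The total above is almost surely finite at $\mu^*$, because $\pi^i\le\max_kv^i_k$ and the quadratic charges are bounded for each design. No fine is paid in equilibrium. Hence agent $i$'s expected payment before the rebate, conditional on $\CK$, is exactly $r_i(\mu^*)$. \qed

\section{Existence for the Substitution Mechanism}\label{app:existence}

Let $\Lambda_j$ be the finite support of $h^j$. Consider the restricted game in which votes and sealed answers are truthful, agent $j\ge2$ must choose $y^j\in\Lambda_j$, and agent $1$ must use the lists $\Lambda_2,\dots,\Lambda_n$ in a fixed order. A pure strategy assigns to each of finitely many signals either an element of a finite set or a point of a compact cube. Expected utilities are continuous in these strategies. A game with compact metric strategy spaces and continuous payoffs has a mixed equilibrium~\cite{Glicksberg}. In that equilibrium, each agent best responds at every signal of positive probability.

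We check that no unrestricted deviation helps. By Lemma~\ref{lem:sealed}, it suffices to consider open messages. For $j\ge2$, a vector outside $\Lambda_j$ is read as the first element of $\Lambda_j$, so it duplicates a restricted message. Any table submitted by agent $1$ is evaluated only on $\Lambda_2\times\dots\times\Lambda_n$, so it duplicates its restriction to that set. The profile is therefore an equilibrium of the full mechanism. \qed

\end{document}
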